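\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm,esint}
\usepackage[left=2.3cm,right=2.3cm,top=2.9cm,bottom=2.8cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mubf}{\bm{\mu}}
\newcommand{\nubf}{\bm{\nu}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\wbf}{\mathbf{w}}
\newcommand{\Or}{\mathring{\Omega}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ddr}{\,\mathrm{d}}
\newcommand{\dr}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

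\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{crl}[theo]{Corollary}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title[Planar harmonic mappings valued in the Wasserstein space]{Planar harmonic mappings valued in the Wasserstein space are continuously differentiable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider minimizers of the Dirichlet energy of Brenier and Lavenant among mappings $\mubf : \Omega \to (\Prob(D),W_2)$, where $\Omega$ is a domain of the plane and $D \subset \R^q$ is compact and convex. We prove that every minimizer is Lipschitz in the interior of $\Omega$, with a scale invariant estimate whose constant depends only on $q$. Moreover, it is differentiable at every interior point, and its derivative is continuous. Nothing is assumed on the boundary measures, which may be singular or atomic.

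Thus the gradient estimate of Korevaar and Schoen holds for this target, although its curvature has the opposite sign. The same estimate is false for cones and for Almgren's $Q$-valued functions. The proof combines a second variation along competitors which are not superpositions of mappings with an approximation of the velocity field, obtained from the dual problem.

We also give an explicit minimizer which is not Lipschitz when $\Omega$ has dimension six or more.
\end{abstract}

\keywords{Wasserstein space; harmonic maps; interior regularity}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Regularity of harmonic mappings}

The gradient of a harmonic function at a point is controlled by its Dirichlet energy on a ball around this point. Whether this survives for a nonlinear target is one of the first questions in any theory of harmonic mappings. If the target is a compact Riemannian manifold, minimizers defined on a surface are smooth by a theorem of Morrey \cite{Morrey}, while singularities appear from dimension three on \cite{SU}. If the target is only a metric space, its curvature matters even in the plane. Gromov and Schoen \cite{GS}, and then Korevaar and Schoen \cite{KS}, proved that minimizers valued in a space of nonpositive curvature are locally Lipschitz. For the other sign of the curvature this is false: the conformal parametrization of a cone of total angle $2\pi\lambda < 2\pi$ minimizes the energy, and its distance to the vertex behaves like $|\xi|^\lambda$.

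In this article the target is the space $\Prob(D)$ of probability measures on a compact convex set $D \subset \R^q$, endowed with the quadratic Wasserstein distance $W_2$. It has infinite dimension and nonnegative curvature \cite[Section 7.3]{AGS}. It also contains the cones that we just mentioned: the measures $\frac12(\delta_x + \delta_{-x})$, with $x \in \R^2$, form a cone of angle $\pi$. One could therefore expect harmonic mappings valued in $\Prob(D)$ to have branch points. We will show that, on a planar domain, they are in fact of class $C^1$.

\subsection{Related works}

Harmonic mappings valued in the Wasserstein space were introduced by Brenier \cite{Brenier03}. Their theory was built by Lavenant \cite{Lavenant}, whose framework we adopt. He proved that Brenier's energy is the one of Korevaar, Schoen and Jost \cite{KS,Jost}, and established existence, duality and a maximum principle. He obtained regularity in two situations, where the problem reduces to a classical one: when $q=1$, and when the boundary values lie in a finite-dimensional family of nondegenerate elliptically contoured distributions. The maximum principle was extended in \cite{LMTV}, and the energy was studied as a lifting of the classical one in \cite{Lifting}. Recently, Kroshnin, Lavenant and Vorotnikov \cite{KLV} treated semilinear Neumann problems and derived their first order optimality conditions. Two-dimensional domains are those which occur in geometry processing \cite{Solomon}. To our knowledge, no gradient estimate was available for general boundary values.

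Our result and its proof can be compared with several other lines of work.
\begin{itemize}
\item[$\bullet$] The Lipschitz estimate of \cite{KS} has been extended to singular source spaces, see for instance \cite{ZZ}, under an upper bound on the curvature of the target. Without such a bound, Lytchak and Wenger \cite{LW} prove H\"older continuity of harmonic discs from a quadratic isoperimetric inequality. Cones show that this hypothesis cannot give more.
\item[$\bullet$] Almgren's $Q$-valued functions \cite{Almgren,DLS} take values in the subset of $\Prob(D)$ made of uniform measures on $Q$ points. In the plane, their minimizers are H\"older continuous with the optimal exponent $1/Q$, which is attained by the complex $Q$-th root. Our theorem shows that minimizers are more regular when mass is allowed to split freely.
\item[$\bullet$] We test an almost optimal dual potential against translates of the minimizer. This idea is due to Brenier \cite{Brenier99}, see also \cite{AF,Santambrogio,GM}, and is known as regularity via duality. We also borrow the use of logarithmic cutoffs in a second variation from the theory of stable minimal surfaces \cite{FCS}, and the hole-filling technique from Widman \cite{Widman}. Measuring regularity by the distance from the velocity to a smooth gradient is in the spirit of the work of Goldman and Otto \cite{GO} on optimal maps.
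\end{itemize}

\subsection{Main definitions and results}

Let $\Omega \subset \R^p$ be a compact domain with Lipschitz boundary. A mapping $\mubf : \Omega \to \Prob(D)$ has finite energy if there are velocity fields $\vbf = (\vbf_1,\ldots,\vbf_p)$, square integrable with respect to $\mubf(\xi,\mathrm{d}x)\ddr\xi$, such that
\begin{equation}
\label{eq_continuity}
\dr_\alpha \mubf + \dive_x (\vbf_\alpha \mubf) = 0, \qquad \alpha = 1,\ldots,p.
\end{equation}
We always take for $\vbf$ the solution of least norm, called the tangent velocity field. The energy density and the Dirichlet energy are
\[
e(\xi) := \int_D |\vbf(\xi,x)|^2 \mubf(\xi,\mathrm{d}x), \qquad \Dir(\mubf) := \frac12 \int_\Omega e(\xi) \ddr\xi,
\]
and $\mubf$ is \emph{harmonic} if it minimizes $\Dir$ among the mappings which share its boundary values. For $a \in \R^p$ we write $\vbf_a := \sum_\alpha a_\alpha \vbf_\alpha$. Here is our main result.

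\begin{theo}
\label{theorem_main}
Assume $p=2$ and let $\mubf : \Omega \to \Prob(D)$ be harmonic. There are representatives of $\mubf$ and $\vbf$, with $\mubf(\xi) \in \Prob(D)$ and $\vbf(\xi,\cdot) \in L^2_{\mubf(\xi)}(D,\R^{2q})$ defined for every $\xi \in \Or$, for which the following holds.
\begin{itemize}
\item[(i)] Let $B(\xi_0,2r) \subset \Omega$ and $\Lambda^2 := r^{-2}\int_{B(\xi_0,2r)} e$. For all distinct $\xi,\eta \in B(\xi_0,r)$,
\begin{align}
W_2(\mubf(\xi),\mubf(\eta)) &\leqslant C \min\left(\Lambda, \frac{\diam D}{r}\right) |\xi-\eta|, \label{eq_Lipschitz} \\
|e(\xi) - e(\eta)| &\leqslant C \Lambda^2 \left( \log \frac{4r}{|\xi-\eta|} \right)^{-1/40}, \label{eq_modulus}
\end{align}
where $C$ depends only on $q$.
\item[(ii)] The mapping $\mubf$ is differentiable at every $\xi \in \Or$: as $a \to 0$,
\[
W_2\big(\mubf(\xi+a), (\Id + \vbf_a(\xi,\cdot)) \# \mubf(\xi)\big) = o(|a|).
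\]
\item[(iii)] The derivative is continuous: the mapping $\xi \mapsto (\Id,\vbf(\xi,\cdot)) \# \mubf(\xi)$ is continuous on $\Or$ for the quadratic Wasserstein distance on $\R^q \times \R^{2q}$.
\end{itemize}
\end{theo}

The Dirichlet problem is not assumed to have a unique solution, and the theorem applies to all of them. Point (ii) excludes branching, as it says that at first order the mass located at a point moves with a single velocity. For instance, the harmonic extension of the two-valued square root on the unit circle, considered in \cite[Section 5]{Lavenant}, cannot be the two-valued square root.

\bigskip

Let us describe the proof informally. In Section \ref{section_preliminaries} we recall the dual problem and describe the competitors that we use.

\bigskip

In Section \ref{section_Caccioppoli} we prove the inequality
\begin{equation}
\label{eq_intro_Caccioppoli}
\int g^2 \, |\nabla \sqrt{e}|^2 \leqslant \int e \, |\nabla g|^2
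\end{equation}
for cutoff functions $g$, in a weak form. The competitor replaces $\mubf(\xi)$ by the mean of $\mubf$ over a small circle centered at $\xi$. As $\xi$ varies, the mass is allowed to turn along this circle according to a connection of our choice. Such a competitor is not a superposition of reparametrizations of $\mubf$, and this is what distinguishes $\Prob(D)$ from a cone. Inequality \eqref{eq_intro_Caccioppoli} still allows $e$ to blow up like a power of $\log(1/|\xi|)$. The point is that it also holds, up to errors which are negligible at small scales, if $e$ is replaced by the \emph{excess}
\[
e_V(\xi) := \int_D |\vbf(\xi,x) - V(x)|^2 \mubf(\xi,\mathrm{d}x),
\]
where $V$ is any smooth field on $\R^q$.

\bigskip

In Section \ref{section_approximation} we produce a field with small excess. On a disc of radius $\tau$, we find a gradient $V$, with Lipschitz constant of order $1/\tau$, whose excess is smaller than the energy by a factor $1/\log(1/\tau)$. It is obtained by smoothing an almost optimal dual potential. The difficulty is that the energy may be carried by a very small amount of very fast mass, so that no single smoothing scale works. We smooth at a scale proportional to the local speed, after showing that the Hamilton--Jacobi constraint forces this speed to be almost constant along the motion.

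\bigskip

In Section \ref{section_regularity} we combine the two ingredients. For such a $V$, the circular means of $e$ and $e_V$ differ essentially by a constant. A logarithmic growth of $e$ would thus be a growth of the excess. The latter starts small and grows sublinearly in $\log(1/|\xi|)$, which leads to a summable bound on the oscillation of the circular means, and then to Theorem \ref{theorem_main}.

\bigskip

Finally, in Section \ref{section_example} we show that a restriction on $p$ is needed: for $p \geqslant 6$ there is a harmonic mapping which is not Lipschitz. We do not know if \eqref{eq_Lipschitz} holds for $3 \leqslant p \leqslant 5$, nor if the logarithmic modulus in \eqref{eq_modulus} can be replaced by a power. Regularity up to $\dr\Omega$ is not discussed.

\bigskip

Sections \ref{section_Caccioppoli} and \ref{section_approximation} are independent of each other, and Section \ref{section_example} uses only Subsections \ref{subsection_notations} and \ref{subsection_Dirichlet}.

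\section{Preliminaries}
\label{section_preliminaries}

\subsection{Notations}
\label{subsection_notations}

As in \cite{Lavenant}, $\Omega \subset \R^p$ is compact and connected with Lipschitz boundary, $D \subset \R^q$ is compact and convex, and both have nonempty interior. We do not normalize the volume of $\Omega$. Points of $\Omega$ are denoted by $\xi,\eta$ and points of $\R^q$ by $x,y$. Repeated Greek indices are summed from $1$ to $p$. The symbols $\dr_\alpha$, $\dive$, $\curl$ and $\Delta$ refer to the variable $\xi$. The symbol $\nabla$ refers to $x$, except for functions of $\xi$ alone. Matrices carry the Hilbert--Schmidt norm. Balls are closed, $B_r := B(0,r) \subset \R^p$, and $\fint$ denotes a mean value.

Given $\mubf$ and its tangent velocity field $\vbf$, we set
\[
\la h \ra(\xi) := \int_D h(\xi,x) \mubf(\xi,\mathrm{d}x), \qquad X_\alpha h := \dr_\alpha h + (\vbf_\alpha \cdot \nabla) h,
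\]
and $Xh := (X_\alpha h)_\alpha$. In particular $e = \la |\vbf|^2 \ra$.

From Subsection \ref{subsection_competitors} to the end of Section \ref{section_regularity}, $p=2$ and $\mubf$ is a fixed harmonic mapping. The letter $C$ denotes constants which depend only on $q$. We write $a^\perp := (-a_2,a_1)$ and $\curl K := \dr_1 K_2 - \dr_2 K_1$. If $h \in L^1(B_1)$, its circular means are parametrized by $s = \log(1/|\xi|)$:
\[
\bar h(s) := \fint_{|\xi| = \exp(-s)} h, \qquad \text{so that} \qquad \int_{B_{\exp(-s_0)}} h = 2\pi \int_{s_0}^\infty \bar h(s) \exp(-2s) \ddr s.
\]

\subsection{The Dirichlet problem and its dual}
\label{subsection_Dirichlet}

Equation \eqref{eq_continuity} is understood in duality with the $C^1$ functions on $\Omega \times D$ which vanish near $\dr\Omega \times D$. It is equivalent to the chain rule
\begin{equation}
\label{eq_chain_rule}
\la h \ra \in H^1(\Or) \quad \text{and} \quad \dr_\alpha \la h \ra = \la X_\alpha h \ra \qquad \text{for all } h \in C^1(\Omega \times D).
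\end{equation}
We use two results of \cite{Lavenant}. The first one \cite[Subsection 3.5]{Lavenant} says that, if $\mubf$ has finite energy, there is a finite vector-valued measure $\BT_{\mubf}$ on $\dr\Omega \times D$ such that
\begin{equation}
\label{eq_BT}
\int_\Omega \la \dive\varphi + \nabla\varphi_\alpha \cdot \vbf_\alpha \ra = \BT_{\mubf}(\varphi) \qquad \text{for all } \varphi \in C^1(\Omega \times D,\R^p).
\end{equation}
This holds for any square integrable solution $\vbf$ of \eqref{eq_continuity}. By definition, two mappings have the same boundary values if they have the same measure $\BT$. The second one \cite[Subsection 4.3]{Lavenant} is the absence of a duality gap: if $\mubf$ is harmonic, then
\begin{equation}
\label{eq_duality}
\Dir(\mubf) = \sup \left\{ \BT_{\mubf}(\varphi) \ : \ \varphi \in C^1(\Omega \times D,\R^p), \ \dive\varphi + \tfrac12 |\nabla\varphi|^2 \leqslant 0 \right\}.
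\end{equation}
We will not need this supremum to be attained.

We also use the following form of the Benamou--Brenier inequality \cite[Theorem 8.3.1]{AGS}. If a weakly continuous curve $(\nu_t)_{t \in [0,1]}$ in $\Prob_2(\R^q)$ solves $\dr_t \nu_t + \dive_x(v_t\nu_t) = 0$, then
\begin{equation}
\label{eq_BB}
W_2(\nu_0,\nu_1) \leqslant \int_0^1 \| v_t \|_{L^2_{\nu_t}} \ddr t.
\end{equation}

\subsection{Competitors}
\label{subsection_competitors}

It is convenient to let competitors leave $D$ and have several velocities at the same point.

\begin{defi}
A \emph{competitor} is a finite positive measure $\gamma$ on $\Omega \times \R^q \times \R^{2q}$, with variables $(\xi,y,m)$, such that $y$ is bounded on its support, $\int |m|^2 \ddr\gamma < +\infty$, and
\[
\int \big( \dive\varphi(\xi,y) + \nabla\varphi_\alpha(\xi,y) \cdot m_\alpha \big) \ddr\gamma = \BT_{\mubf}(\varphi) \qquad \text{for all } \varphi \in C^1(\Omega \times \R^q,\R^2).
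\]
Its \emph{cost} is $\E(\gamma) := \int |m|^2 \ddr\gamma - \int_\Omega e$.
\end{defi}

\begin{lm}
\label{lemma_calibration}
Let $\delta > 0$. There exists $\varphi \in C^1(\Omega \times \R^q,\R^2)$ with the following properties. The functions $\nabla\varphi$ and $\psi := -2\dive\varphi$ are bounded, $\nabla\varphi$ is of class $C^1$, and $\inf(\psi - |\nabla\varphi|^2) > 0$. Moreover, the function
\[
Q(\xi,y,m) := \psi(\xi,y) - 2\nabla\varphi_\alpha(\xi,y) \cdot m_\alpha + |m|^2
\]
satisfies
\begin{equation}
\label{eq_Q_lower}
Q(\xi,y,m) \geqslant |\nabla\varphi(\xi,y) - m|^2, \qquad Q(\xi,y,m) \geqslant \big( \sqrt{\psi(\xi,y)} - |m| \big)^2,
\end{equation}
and, for every competitor $\gamma$,
\begin{equation}
\label{eq_calibration}
\int Q \ddr\gamma \leqslant \delta + \E(\gamma).
\end{equation}
In particular $\E(\gamma) \geqslant 0$ for every competitor.
\end{lm}

\begin{proof}
Take $\varphi^0$ admissible in \eqref{eq_duality} with $2\BT_{\mubf}(\varphi^0) \geqslant \int_\Omega e - \delta/2$. Let $\Pi$ be the Euclidean projection on $D$, let $(\zeta_t)_{t>0}$ be a mollifier on $\R^q$, and set
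\[
\varphi(\xi,x) := \int_{\R^q} \varphi^0(\xi,\Pi(y)) \, \zeta_t(x-y) \ddr y - t\xi.
\]
This function has the required smoothness and bounds. As $\Pi$ is $1$-Lipschitz, Jensen's inequality gives
\[
|\nabla\varphi(\xi,x)|^2 \leqslant \int_{\R^q} |\nabla\varphi^0|^2(\xi,\Pi(y)) \, \zeta_t(x-y) \ddr y \leqslant \psi(\xi,x) - 4t,
\]
and \eqref{eq_Q_lower} follows. When $t \to 0$, $\varphi$ converges to $\varphi^0$ uniformly on $\Omega \times D$. Thus $2\BT_{\mubf}(\varphi) \geqslant \int_\Omega e - \delta$ for small $t$. This is \eqref{eq_calibration}, because $\int Q \ddr\gamma = \int |m|^2 \ddr\gamma - 2\BT_{\mubf}(\varphi)$. The last assertion follows from $Q \geqslant 0$ by letting $\delta \to 0$.
\end{proof}

All our competitors come from the next lemma. We denote by $\T = \R/2\pi\mathbb{Z}$ the circle, and by $\mathrm{d}\vartheta$ its uniform probability measure.

\begin{lm}
\label{lemma_competitor}
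Let $\Psi \in C^1(\Omega \times \T,\Omega)$, $Y \in C^1(\Omega \times \R^q \times \T,\R^q)$ and $\A \in C(\Omega,\R^2)$. Assume that each $\Psi(\cdot,\vartheta)$ is a diffeomorphism of $\Omega$, and that $\Psi(\xi,\vartheta) = \xi$ and $Y(\xi,x,\vartheta) = x$ for $\xi$ outside a compact subset of $\Or$. Set $\dr^\A_\alpha := \dr_\alpha + \A_\alpha(\xi) \dr_\vartheta$ and
\[
W_\alpha := \dr^\A_\alpha Y + (\dr^\A_\alpha \Psi_\beta) \, (\nabla Y) \, \vbf_\beta(\Psi,x).
\]
Then the image of $\mubf(\Psi(\xi,\vartheta),\mathrm{d}x) \ddr\xi \ddr\vartheta$ by $(\xi,Y,W)$ is a competitor.
\end{lm}

\begin{proof}
Given $\varphi$, let $H(\xi,\vartheta) := \int_D \varphi(\xi,Y(\xi,x,\vartheta)) \, \mubf(\Psi(\xi,\vartheta),\mathrm{d}x)$. In the variables $(\Psi(\xi,\vartheta),\vartheta)$, it is of the form $\la h \ra$ for a function $h$ which is $C^1$ in all its variables, including $\vartheta$. By \eqref{eq_chain_rule} and the invariance of Sobolev spaces under $C^1$ changes of variables, $H \in H^1(\Or \times \T,\R^2)$ and
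\[
\dr^\A_\alpha H_\alpha = \int_D \big( \dive\varphi(\xi,Y) + \nabla\varphi_\alpha(\xi,Y) \cdot W_\alpha \big) \, \mubf(\Psi,\mathrm{d}x).
\]
Integrate over $\Omega \times \T$. The term $\A_\alpha \dr_\vartheta H_\alpha$ has zero integral. As $H = \la\varphi\ra$ near $\dr\Omega$, the integral of $\dive H$ is that of $\dive\la\varphi\ra$, which is $\BT_{\mubf}(\varphi)$.
\end{proof}

\section{A Caccioppoli inequality for the excess}
\label{section_Caccioppoli}

In this section we fix $V = (V_1,V_2) \in C^1(\R^q,\R^{2q})$ with $L := \sup |\nabla V| < +\infty$. We write $V_a := a_\alpha V_\alpha$, $\wbf := \vbf - V$, and
\begin{equation}
\label{eq_def_excess}
e_V := \la |\wbf|^2 \ra, \qquad N := \la |V|^2 \ra, \qquad T_{\alpha\beta} := \la \vbf_\alpha \cdot \wbf_\beta \ra, \qquad b := \big\la |\nabla V| \, (|\vbf|^2 + |V|^2) \big\ra.
\end{equation}
Expanding the square, and using \eqref{eq_chain_rule}, we see that
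\begin{equation}
\label{eq_trace}
T_{\alpha\alpha} - \frac{e}{2} = \frac{e_V - N}{2}, \qquad |\nabla N| \leqslant 2 \big\la |\nabla V| |V| |\vbf| \big\ra \leqslant b.
\end{equation}

We will use the following expansion. If $F \in L^1(\Omega)$, $a \in C^\infty(\Omega)$ and $Z \in C^\infty_c(\Or,\R^2)$, then
\begin{equation}
\label{eq_expansion}
\int_\Omega a(\xi) F(\xi + \varepsilon Z(\xi)) \ddr\xi = \int_\Omega F \left( a - \varepsilon \dive(aZ) + \frac{\varepsilon^2}{2} \dr_\alpha\dr_\beta (a Z_\alpha Z_\beta) \right) + O(\varepsilon^3).
\end{equation}
Indeed, the image of $a \ddr\xi$ by $\Id + \varepsilon Z$ has a density which is smooth in $(\varepsilon,\xi)$. Its Taylor coefficients in $\varepsilon$ are identified by taking $F$ smooth.

\subsection{First variations}

Point (i) below is the weak form of the pressureless Euler system of \cite{Brenier03,KLV}. For $V=0$, point (ii) is the usual stationarity identity.

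\begin{lm}
\label{lemma_first_variation}
\begin{itemize}
\item[(i)] If $h \in C^1(\Omega \times \R^q,\R^q)$ vanishes for $\xi$ outside a compact subset of $\Or$, then $\int_\Omega \la \vbf_\alpha \cdot X_\alpha h \ra = 0$. In particular, for $G \in C^2(\R^q)$ and $\chi \in C^1_c(\Or)$,
\begin{equation}
\label{eq_outer}
\Delta \la G \ra = \la \vbf_\alpha \cdot (\nabla^2 G) \vbf_\alpha \ra, \qquad \int_\Omega \chi^2 e \leqslant 4 (\diam D)^2 \int_\Omega |\nabla\chi|^2.
\end{equation}
\item[(ii)] If $Z \in C^\infty_c(\Or,\R^2)$, then
\[
\left| \int_\Omega \left( T_{\alpha\beta} \, \dr_\alpha Z_\beta - \frac{e}{2} \dive Z \right) \right| \leqslant C \int_\Omega |Z| \, b.
\]
\end{itemize}
\end{lm}

\begin{proof}
We apply Lemma \ref{lemma_competitor} with $\A = 0$ and no dependence on $\vartheta$. As the cost is nonnegative and vanishes for $\varepsilon = 0$, its derivative at $\varepsilon = 0$ is zero.

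For (i), take $\Psi = \xi$ and $Y = x + \varepsilon h$, so that $W = \vbf + \varepsilon Xh$. The two statements in \eqref{eq_outer} correspond to $h = \chi \nabla G$ and to $h = \chi^2 (x - x_0)$ with $x_0 \in D$.

For (ii), take $\Psi = \xi + \varepsilon Z$ and $Y = x - \varepsilon Z_\beta V_\beta(x)$. Then
\[
W_\alpha = \vbf_\alpha + \varepsilon \big( \dr_\alpha Z_\beta \, \wbf_\beta - Z_\beta (\nabla V_\beta) \vbf_\alpha \big) + O(\varepsilon^2 |\vbf|),
\]
where $\vbf$ and $\wbf$ are evaluated at $(\Psi,x)$. By \eqref{eq_expansion}, the derivative of the cost is
\[
\int_\Omega \big( - e \dive Z + 2 T_{\alpha\beta} \dr_\alpha Z_\beta - 2 Z_\beta \la \vbf_\alpha \cdot (\nabla V_\beta) \vbf_\alpha \ra \big). \qedhere
\]
\end{proof}

\subsection{A second variation}

\begin{prop}
\label{proposition_second_variation}
For all $g \in C^\infty_c(\Or)$ and $\A \in C^\infty(\Omega,\R^2)$,
\begin{equation}
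\label{eq_second_variation}
\int_\Omega e_V \curl(g^2 \A) \leqslant \int_\Omega e_V \big( |\nabla g|^2 + g^2 |\A|^2 \big) + C \int_\Omega \big( |g| |\nabla g| + g^2 |\A| + g^2 L \big) b.
\end{equation}
\end{prop}

\begin{proof}
Let $n := (\cos\vartheta,\sin\vartheta)$, $k := g\A$ and $K := g^2\A$. We call \emph{error} any quantity whose absolute value is bounded by the last term of \eqref{eq_second_variation}. We apply Lemma \ref{lemma_competitor} with the given $\A$ and
\[
\Psi = \xi + \varepsilon g(\xi) n, \qquad Y = x - \varepsilon g(\xi) V_n(x).
\]
As $\dr^\A_\alpha (gn) = (\dr_\alpha g) n + k_\alpha n^\perp$, setting $F_\alpha := (\dr_\alpha g) \wbf_n + k_\alpha \wbf_{n^\perp}$ we find
\[
W_\alpha = \vbf_\alpha + \varepsilon F_\alpha - \varepsilon g (\nabla V_n) \vbf_\alpha - \varepsilon^2 g (\nabla V_n) \big( (\dr_\alpha g) \vbf_n + k_\alpha \vbf_{n^\perp} \big).
\]
Here $\vbf$ and $\wbf$ are evaluated at $(\Psi,x)$, while $g$ and $k$ are evaluated at $\xi$.

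We expand $|W|^2$ in powers of $\varepsilon$, integrate in $x$, apply \eqref{eq_expansion} with $Z = gn$ to each term, and take the mean in $\vartheta$. The coefficient of $\varepsilon$ is linear in $n$, so its mean vanishes. Hence the coefficient $I$ of $\varepsilon^2$ in the cost is nonnegative. To compute it, notice that the mean of $n_\alpha n_\beta$ is $\frac12 \delta_{\alpha\beta}$, and that the means of $n_1 n_2^\perp$, $n_2 n_1^\perp$, $n_1 n_1^\perp$, $n_2 n_2^\perp$ are $\frac12$, $-\frac12$, $0$, $0$. The contributions to $I$ are the following.
\begin{itemize}
\item[$\bullet$] The term $|\vbf|^2$ gives $\frac14 \int e \, \Delta(g^2)$.
\item[$\bullet$] The term $2\varepsilon \, \vbf_\alpha \cdot F_\alpha$ gives $-\int T_{\alpha\beta} \dr_\beta(g \dr_\alpha g) - \int (T_{\alpha2} \dr_1 K_\alpha - T_{\alpha1} \dr_2 K_\alpha)$.
\item[$\bullet$] The term $\varepsilon^2 |F|^2$ gives $\frac12 \int e_V (|\nabla g|^2 + |k|^2)$, because $\wbf_n \cdot \wbf_{n^\perp}$ has zero mean in $\vartheta$.
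\item[$\bullet$] The term $-2\varepsilon g \, \vbf_\alpha \cdot (\nabla V_n)\vbf_\alpha$ gives $\int \dr_\beta(g^2) \la \vbf_\alpha \cdot (\nabla V_\beta) \vbf_\alpha \ra$, which is an error.
\item[$\bullet$] The other terms of order $\varepsilon^2$ are pointwise bounded by
\[
C \big( |g| |\nabla g| + |g||k| + g^2 L \big) |\nabla V| \, (|\vbf|^2 + |V|^2),
\]
so they give errors.
\end{itemize}
Apply Lemma \ref{lemma_first_variation}(ii) with $Z = g\nabla g$. As $\dr_\alpha Z_\beta$ is symmetric and $\dive Z = \frac12 \Delta(g^2)$, we get
\[
\frac14 \int e \, \Delta(g^2) - \int T_{\alpha\beta} \dr_\beta(g\dr_\alpha g) = \text{error}.
\]
Next, there holds the algebraic identity
\[
T_{\alpha2} \dr_1 K_\alpha - T_{\alpha1} \dr_2 K_\alpha = T_{\alpha\beta} \dr_\alpha K^\perp_\beta + T_{\alpha\alpha} \curl K.
\]
We use Lemma \ref{lemma_first_variation}(ii) with $Z = K^\perp$, whose divergence is $-\curl K$, and then \eqref{eq_trace}:
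\[
\int (T_{\alpha2} \dr_1 K_\alpha - T_{\alpha1} \dr_2 K_\alpha) = \frac12 \int (e_V - N) \curl K + \text{error} = \frac12 \int e_V \curl K + \text{error}.
\]
Summing up, $0 \leqslant 2I = \int e_V (|\nabla g|^2 + |k|^2 - \curl K) + \text{error}$.
\end{proof}

We only need this inequality for radial test functions.

\begin{crl}
\label{corollary_radial}
Assume $B_1 \subset \Omega$. Let $\kappa > 0$ and $0 < s_1 \leqslant s_2 - 1$. Set
\[
\mathcal{R}(s) := L \exp(-s) \big( 1 + L\exp(-s) \big) \big( \bar e(s) + \bar N(s) \big), \qquad I := \int_{s_1}^\infty \left( \mathcal{R} + \frac{\mathcal{R}^2}{\kappa} \right),
\]
and assume $I < +\infty$. Then $f := (\bar e_V + \kappa)^{1/2}$ belongs to $H^1_{\mathrm{loc}}(s_1,+\infty)$ and
\begin{equation}
\label{eq_radial}
\int_{s_2}^\infty |f'|^2 \leqslant \frac{1}{(s_2-s_1)^2} \int_{s_1}^{s_2} f^2 + C I.
\end{equation}
\end{crl}

\begin{proof}
Let $g = g(s)$ be smooth, equal to $0$ for $s \leqslant s_1$ and to $1$ for $s \geqslant s_2$, with $0 < g \leqslant 1$ on $(s_1,+\infty)$ and $|g'| \leqslant 2$. Let $h \in C^\infty_c(0,+\infty)$. We use \eqref{eq_second_variation} with this radial $g$ and $\A = h(s) \xi^\perp/|\xi|^2$, for which $\curl(g^2\A) = -(g^2h)'/|\xi|^2$. As $b \leqslant L(e+N)$, we obtain
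\[
-\int \bar e_V (g^2h)' \leqslant \int \bar e_V \big( |g'|^2 + g^2h^2 \big) + C \int_{s_1}^\infty (1 + g|h|) \mathcal{R}.
\]
By Young's inequality the last term is at most $\kappa \int g^2h^2 + CI$. Since $\int (g^2h)' = 0$, this gives
\[
-\int f^2 (g^2h)' \leqslant A + \int f^2g^2h^2, \qquad A := \int |g'|^2 f^2 + CI.
\]
Replacing $h$ by its multiples, we see that the left hand side is bounded by $2\sqrt{A} \, (\int f^2g^2h^2)^{1/2}$. By the Riesz theorem there is a function $\zeta$ with $\int f^2g^2\zeta^2 \leqslant A$ such that $(f^2)' = 2f^2\zeta$ in the sense of distributions on $(s_1,+\infty)$. Hence $f$ is locally absolutely continuous, $f' = f\zeta$, and $\int g^2|f'|^2 \leqslant A$. To conclude, take $\sup|g'|$ arbitrarily close to $1/(s_2-s_1)$.
\end{proof}

\section{Approximation of the velocity by a smooth gradient}
\label{section_approximation}

The goal of this section is the following result.

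\begin{prop}
\label{proposition_approximation}
There is an absolute constant $S_0 \geqslant 16$ with the following property. Assume that $B_1 \subset \Omega$, that $S \geqslant S_0$, and that $\bar e \leqslant M$ a.e.\ on $[2,S]$ for some $M > 0$. Let $0 < \tau \leqslant \exp(-S)$. Then there exists $G \in C^\infty(\R^q,\R^2)$ such that $V_\alpha := \nabla G_\alpha$ satisfies $\sup |\nabla V| \leqslant C/\tau$ and
\begin{equation}
\label{eq_approximation}
\int_{B_\tau} \Big\la |\vbf - V|^2 + \tau^2 |\nabla V|^2 \big( |\vbf|^2 + |V|^2 \big) \Big\ra \leqslant C \tau^2 \frac{M}{S}.
\end{equation}
\end{prop}

Throughout the section, $\varphi$, $\psi$ and $Q$ are given by Lemma \ref{lemma_calibration} with $\delta := \tau^2 M/S$, and $R := \exp(-S/4)$. We fix two smooth radial cutoff functions $\chi_1,\chi_2$ valued in $[0,1]$. In the variable $s = \log(1/|\xi|)$, the first one goes from $0$ for $s \leqslant S/8$ to $1$ for $s \geqslant S/4$. The second one goes from $0$ for $s \leqslant S/2$ to $1$ for $s \geqslant S$. Their derivatives in $s$ are bounded by $10/S$. Thus $\chi_1 = 1$ on $B_R$, while $\chi_2$ is supported in the interior of $B_R$ and equals $1$ on $B_\tau$. If $S_0$ is large,
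\begin{equation}
\label{eq_cutoffs}
\int_\Omega \big( |\nabla\chi_1|^2 + |\nabla\chi_2|^2 \big) e \leqslant C \frac{M}{S}, \qquad \tau |\nabla\chi_1| \leqslant \frac{1}{6}, \qquad \tau |\nabla\chi_2| \leqslant 1.
\end{equation}

\subsection{Translations}

\begin{lm}
\label{lemma_translations}
Let $h \in C^1(\Omega \times \R^q)$ vanish for $\xi \notin B_R$. For all $a \in B_{3\tau}$ and $z \in \R^q$,
\[
\int_{B_R} \big\la Q\big( \xi - a, \, x + hz, \, (\vbf_\alpha + (X_\alpha h) z)_\alpha \big) \big\ra \leqslant C\tau^2\frac{M}{S} + 4|z|^2 \int_{B_R} \la |Xh|^2 \ra.
\]
\end{lm}

\begin{proof}
By \eqref{eq_cutoffs}, $\xi \mapsto \xi - \chi_1(\xi) a$ is a diffeomorphism of $\Omega$. Call $\Psi$ its inverse, and let $\gamma_{a,z}$ be given by Lemma \ref{lemma_competitor} with this $\Psi$, with $\A = 0$ and with $Y(\xi,x) = x + h(\Psi(\xi),x) z$. In the integrals against $\gamma_{a,z}$ we take $\Psi(\xi)$ as the new variable, and call it $\xi$ again.

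The part $\xi \in B_R$ of $\int Q \ddr\gamma_{a,z}$ is exactly the left hand side in the statement. The same region contributes to the cost by
\[
\int_{B_R} \big\la 2 (X_\alpha h) \, z \cdot \vbf_\alpha + |z|^2 |Xh|^2 \big\ra.
\]
Outside $B_R$ we have $Y = x$, and the contribution to the cost is $\int F_{\alpha\beta}(a \otimes \nabla\chi_1) \la \vbf_\alpha \cdot \vbf_\beta \ra$. Here
\[
F(P) := \det(\Id - P) \, (\Id - P)^{-1} (\Id - P)^{-\top} - \Id,
\]
so that $|F(P) + F(-P)| \leqslant C|P|^2$ for $|P| \leqslant 1/2$. If we add the costs of the four competitors $\gamma_{\pm a,\pm z}$, the terms of first order cancel. By \eqref{eq_cutoffs}, the sum is at most $C\tau^2M/S + 4|z|^2 \int \la |Xh|^2 \ra$. We conclude by adding the four inequalities \eqref{eq_calibration}, as $Q \geqslant 0$.
\end{proof}

For $\xi \in B_R$, define $\Theta \geqslant 0$ by
\[
\Theta(\xi,x)^2 := \fint_{B(\xi,3\tau)} Q(\eta,x,\vbf(\xi,x)) \ddr\eta.
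\]
Taking $h = 0$ in the lemma and averaging in $a$, we get
\begin{equation}
\label{eq_Theta}
\int_{B_R} \la \Theta^2 \ra \leqslant C\tau^2\frac{M}{S}.
\end{equation}

\subsection{The local speed}

We would like to use Lemma \ref{lemma_translations} with $h = \chi_2 |\vbf|$, but $|\vbf|$ is not regular enough. We use instead a mean of $\psi$, which is close to $|\vbf|^2$ by \eqref{eq_Q_lower}. As $\psi$ is a divergence, its derivative in $x$ can be traded for a derivative in $\xi$.

Fix a smooth probability density $\varrho$ on $\R^2$, supported in $B_1$, which is the square of a smooth function. Then $|\nabla\varrho|^2 \leqslant C\varrho$. Let $\varrho_\tau := \tau^{-2}\varrho(\cdot/\tau)$. Fix also a smooth map $c : \R^2 \to \R^2$ such that $c = 0$ on $B_\tau$, $|c(\xi) - \xi| \leqslant 2\tau$ and $|\nabla c| \leqslant C$. For $\xi \in B_R$ and $x \in \R^q$, set
\[
U(\xi,x) := \left( \int \varrho_\tau(\eta - c(\xi)) \, \psi(\eta,x) \ddr\eta \right)^{1/2}.
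\]
This function is of class $C^1$ and lies between two positive constants. For $\xi \in B_\tau$ it coincides with $u(x) := U(0,x)$.

\begin{lm}
\label{lemma_speed}
There holds $|\nabla U| \leqslant C/\tau$ everywhere. Moreover, $\mubf$-a.e.\ on $B_R \times D$,
\[
\big| U - |\vbf| \big| \leqslant C\Theta, \qquad |XU| \leqslant \frac{C}{\tau}\Theta.
\]
\end{lm}

\begin{proof}
Fix $(\xi,x)$. In the integrals below the variable is $\eta$, the kernel $\varrho_\tau$ is evaluated at $\eta - c(\xi)$, and $\vbf$ stands for the constant $\vbf(\xi,x)$. The kernel is supported in $B(\xi,3\tau)$, and it satisfies $\varrho_\tau \leqslant C\tau^{-2}$ and $|\nabla\varrho_\tau|^2 \leqslant C\tau^{-2}\varrho_\tau$. Hence, for all functions $F$ and $H$ of $\eta$,
\begin{equation}
\label{eq_CS}
\int |\nabla\varrho_\tau| \, |F| \, |H| \leqslant \frac{C}{\tau} \left( \fint_{B(\xi,3\tau)} |F|^2 \right)^{1/2} \left( \int \varrho_\tau |H|^2 \right)^{1/2}.
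\end{equation}
By the triangle inequality in $L^2(\varrho_\tau)$ and \eqref{eq_Q_lower},
\[
\big| U - |\vbf| \big|^2 \leqslant \int \varrho_\tau \big( \sqrt\psi - |\vbf| \big)^2 \leqslant C\Theta^2.
\]
Consequently, the mean of $(\sqrt\psi - U)^2$ over $B(\xi,3\tau)$ is also bounded by $C\Theta^2$.

\emph{Derivative in $\xi$}. Since $\nabla\varrho_\tau$ has zero integral,
\[
2U\dr_\alpha U = -\dr_\alpha c_\beta \int \dr_\beta\varrho_\tau \, (\sqrt\psi - U)(\sqrt\psi + U).
\]
By \eqref{eq_CS} this is bounded by $C\Theta U/\tau$. Thus $|\dr_\alpha U| \leqslant C\Theta/\tau$.

\emph{Derivative in $x$}. We use $\psi = -2\dive\varphi$ and integrate by parts in $\eta$:
\[
U\nabla U = \int \dr_\alpha\varrho_\tau \, \nabla\varphi_\alpha = \int \dr_\alpha\varrho_\tau \, (\nabla\varphi_\alpha - \vbf_\alpha).
\]
We apply \eqref{eq_CS} to the first expression with $F = 1$ and $|H| = |\nabla\varphi| \leqslant \sqrt\psi$, and get $|\nabla U| \leqslant C/\tau$. We apply it to the second one with $|F| = |\nabla\varphi - \vbf|$ and $H = 1$, and get $U|\nabla U| \leqslant C\Theta/\tau$. Therefore
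\[
|\vbf| |\nabla U| \leqslant (U + C\Theta) |\nabla U| \leqslant C\Theta/\tau. \qedhere
\]
\end{proof}

\begin{crl}
\label{corollary_two_points}
For all $a \in B_{3\tau}$ and $z \in \R^q$ with $|z| \leqslant \tau$,
\[
\int_{B_\tau} \big\la |\nabla\varphi(\xi - a, x + u(x)z) - \vbf(\xi,x)|^2 \big\ra \leqslant C\tau^2\frac{M}{S}.
\]
\end{crl}

\begin{proof}
Let $h := \chi_2 U$. By Lemma \ref{lemma_speed}, \eqref{eq_cutoffs} and \eqref{eq_Theta},
\[
\int_{B_R} \la |Xh|^2 \ra \leqslant C \int_{B_R} |\nabla\chi_2|^2 e + \frac{C}{\tau^2} \int_{B_R} \la \Theta^2 \ra \leqslant C\frac{M}{S}.
\]
For $\xi \in B_\tau$ we have $h = u$. By \eqref{eq_Q_lower}, the integrand in the statement is at most twice that of Lemma \ref{lemma_translations}, plus $2|z|^2|Xh|^2$.
\end{proof}

\subsection{Smoothing at a variable scale}

The next lemma is a standard construction of Whitney type, see \cite[Chapter VI]{Stein}.

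\begin{lm}
\label{lemma_Whitney}
Let $\ell : \R^q \to (0,+\infty)$ be $\frac14$-Lipschitz and bounded away from $0$, and let $\Phi \in C^1(\R^q)$. There exists $G \in C^\infty(\R^q)$ such that, for all $x \in \R^q$ and $m \in \R^q$,
\[
|\nabla G(x) - m| + \ell(x) |\nabla^2 G(x)| \leqslant C \fint_{B(x,\ell(x))} |\nabla\Phi(y) - m| \ddr y.
\]
\end{lm}

\begin{proof}
Take a maximal family of points $x_i$ such that the balls $B(x_i,\ell_i/100)$ are disjoint, where $\ell_i := \ell(x_i)$. By maximality, the balls $B(x_i,\ell_i/20)$ cover $\R^q$. Let $O_i := B(x_i,\ell_i/10)$. If $x \in O_i$, then $|\ell(x) - \ell_i| \leqslant \ell_i/40$ and $O_i \subset B(x,\ell(x))$. Comparing volumes, each $x$ belongs to at most $C$ of the $O_i$. Hence there is a smooth partition of unity $(\theta_i)$, with $\theta_i$ supported in $O_i$ and $|\nabla^j\theta_i| \leqslant C\ell_i^{-j}$ for $j \leqslant 2$. Let $P_i$ be the affine function which has the same mean and the same mean gradient as $\Phi$ on $O_i$. We set $G := \sum_i \theta_i P_i$.

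The map $\Phi \mapsto G$ is linear and leaves affine functions unchanged. To prove the estimate at $x$, we may thus assume that $m = 0$ and that $\Phi$ has zero mean on $B(x,\ell(x))$. Call $I$ the mean of $|\nabla\Phi|$ on this ball. If $x \in O_i$, then $|\nabla P_i| \leqslant CI$, and $|P_i(x)| \leqslant C\ell(x)I$ by the Poincar\'e inequality. The estimate follows by differentiating the sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition_approximation}]
Let $\Phi(x) := \int \varrho_\tau(\eta)\varphi(\eta,x)\ddr\eta$, so that $|\nabla\Phi| \leqslant u$. By Lemma \ref{lemma_speed}, we can fix $C_1 \geqslant 1$, depending only on $q$, such that $\ell := \tau u/C_1$ is $\frac14$-Lipschitz. In particular
\begin{equation}
\label{eq_Phi_bound}
|\nabla\Phi| \leqslant 2u(x) \quad \text{on } B(x,\ell(x)).
\end{equation}
For $\xi \in B_\tau$, define $\omega \geqslant 0$ by
\[
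\omega(\xi,x)^2 := \fint_{B(x,\ell(x))} |\nabla\Phi(y) - \vbf(\xi,x)|^2 \ddr y.
\]
By Jensen's inequality, $\omega^2$ is bounded by $C$ times the mean, over $a \in B_{3\tau}$ and $|z| \leqslant \tau/C_1$, of the integrand of Corollary \ref{corollary_two_points}. Hence
\[
\int_{B_\tau} \la \omega^2 \ra \leqslant C\tau^2\frac{M}{S}.
\]
Let $G_\alpha$ be given by Lemma \ref{lemma_Whitney} applied to $\Phi_\alpha$, and $V_\alpha := \nabla G_\alpha$. With the choice $m = 0$, \eqref{eq_Phi_bound} gives $|V| \leqslant Cu$ and $|\nabla V| \leqslant C/\tau$. With the choice $m = \vbf_\alpha(\xi,x)$, we get $|V - \vbf| \leqslant C\omega$ and $\tau u|\nabla V| \leqslant C\omega$. Finally $|\vbf| \leqslant 2u + \omega$ by \eqref{eq_Phi_bound}, so that
\[
\tau |\nabla V| \, (|\vbf| + |V|) \leqslant C\tau|\nabla V| \, (u + \omega) \leqslant C\omega.
\]
This proves \eqref{eq_approximation}.
\end{proof}

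\section{Interior regularity}
\label{section_regularity}

\subsection{A growth lemma}

Inequality \eqref{eq_radial} gives at once that $f^2$ grows at most linearly. We need a sublinear bound, which comes from filling the hole on intervals of doubling length. We set
\[
\sigma := \log_2(16/15), \qquad \text{so that } \ \sigma/3 > 1/40.
\]

\begin{lm}
\label{lemma_growth}
Let $t_0 > 0$, $\varepsilon \geqslant 0$, and let $f \geqslant 0$ be locally absolutely continuous on $[t_0,+\infty)$. Assume that
\[
\int_{2t}^\infty |f'|^2 \leqslant \frac1t \max_{[t,2t]} f^2 + \varepsilon \qquad \text{for all } t \geqslant t_0.
\]
Then, for all $t \geqslant t_0$,
\[
f(t)^2 \leqslant C \left( \frac{t}{t_0} \right)^{1-\sigma} \max_{[t_0,2t_0]} f^2 + C\varepsilon t.
\]
\end{lm}

\begin{proof}
For $t \geqslant 2t_0$ let $A(t) := f(t)^2/t$, $H(t) := \int_t^\infty |f'|^2$ and $\Xi := A + 2H$. With $d := H(t) - H(2t)$, the Cauchy--Schwarz inequality gives
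\begin{equation}
\label{eq_growth_aux}
\frac1t \max_{[t,2t]} f^2 \leqslant \big( \sqrt{A(t)} + \sqrt d \big)^2 \leqslant \frac32 A(t) + 3d.
\end{equation}
On the one hand, this yields $A(2t) \leqslant \frac34 A(t) + \frac32 d$, hence
\[
\Xi(2t) \leqslant \Xi(t) - \left( \frac{A(t)}{4} + \frac d2 \right).
\]
On the other hand, with the assumption it yields $H(t) \leqslant \frac32 A(t) + 4d + \varepsilon$, hence
\[
\Xi(t) \leqslant 16 \left( \frac{A(t)}{4} + \frac d2 \right) + 2\varepsilon.
\]
Therefore $\Xi(2t) \leqslant \frac{15}{16}\Xi(t) + \varepsilon/8$. By induction, $\Xi(2^{j+1}t_0) \leqslant 2^{-j\sigma}\Xi(2t_0) + 2\varepsilon$ for $j \geqslant 0$. The assumption gives $\Xi(2t_0) \leqslant 3t_0^{-1}\max_{[t_0,2t_0]} f^2 + 2\varepsilon$, and \eqref{eq_growth_aux} gives $\max_{[t,2t]} f^2 \leqslant 2t\,\Xi(t)$. The conclusion follows.
\end{proof}

\subsection{Convergence of the circular means}

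In this subsection we assume that
\begin{equation}
\label{eq_normalization}
B_1 \subset \Omega \qquad \text{and} \qquad \int_{B_1} e \leqslant 1.
\end{equation}
By Corollary \ref{corollary_radial} with $V = 0$ and $\kappa = 1$, the function $f := (1 + \bar e)^{1/2}$ belongs to $H^1_{\mathrm{loc}}(0,+\infty)$. We take its continuous representative and define
\[
M(S) := \max_{[2,S]} f^2.
\]
The choice $(s_1,s_2) = (1,2)$ in \eqref{eq_radial} gives $\int_2^\infty |f'|^2 \leqslant C$. As $f \leqslant C$ at some point of $[2,3]$ by \eqref{eq_normalization}, we get $M(S) \leqslant CS$. For $S \geqslant 4$, the choice $(s_1,s_2) = (S/2,S)$ gives
\begin{equation}
\label{eq_a_priori}
\int_S^\infty |f'|^2 \leqslant 2\frac{M(S)}{S}, \qquad \text{hence} \qquad f(s)^2 \leqslant CM(S)\frac sS \quad \text{for } s \geqslant S.
\end{equation}

Here is the key step.

\begin{prop}
\label{proposition_oscillation}
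Let $S \geqslant S_0$, where $S_0$ is a large absolute constant, and let $M := M(S)$. There exists $G \in C^\infty(\R^q,\R^2)$ such that the excess of $V = \nabla G$ satisfies
\begin{equation}
\label{eq_two_bounds}
\osc_{[2S,+\infty)} (\bar e - \bar e_V) \leqslant CMS^{-1/3}, \qquad \max_{[2S,8S]} \bar e_V \leqslant CMS^{-\sigma/3}.
\end{equation}
In particular
\begin{equation}
\label{eq_oscillation}
\osc_{[2S,8S]} \bar e \leqslant CMS^{-\sigma/3}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Choice of the scale}. Let $t_0 := S^{2/3}$. The interval $[S,2S]$ contains at least $S/(4t_0)$ intervals of length $2t_0$ with disjoint interiors. By \eqref{eq_a_priori}, on one of them, say $[s_0,s_0+2t_0]$, the integral of $|f'|^2$ is at most $8Mt_0/S^2$. On this interval, the oscillation of $f$ is at most $4\sqrt M S^{-1/3}$ and $f \leqslant C\sqrt M$. Thus
\begin{equation}
\label{eq_quiet}
\osc_{[s_0,s_0+2t_0]} \bar e \leqslant CMS^{-1/3}.
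\end{equation}
Let $G$ and $V$ be given by Proposition \ref{proposition_approximation} for $\tau := \exp(-s_0)$. We use the notations \eqref{eq_def_excess}, with $L \leqslant C/\tau$.

\medskip

\emph{Rough bounds}. We claim that
\begin{equation}
\label{eq_rough}
(\bar e + \bar N)(s_0 + t) \leqslant CM \left( 1 + \frac tS \right) \qquad \text{for all } t \geqslant 0.
\end{equation}
For $\bar e$ this is \eqref{eq_a_priori}. Together with \eqref{eq_approximation}, it gives $\int_{B_\tau} N \leqslant C\tau^2M$. So $\bar N \leqslant CM$ at some point of $[s_0,s_0+1]$. By \eqref{eq_trace} we have $|\nabla N| \leqslant 2L\sqrt{Ne}$. Hence the derivative of $\sqrt{\bar N}$ at $s_0+t$ is bounded by $C\exp(-t)\sqrt{\bar e(s_0+t)}$, whose integral over $t \geqslant 0$ is at most $C\sqrt M$. The claim follows.

\medskip

\emph{The difference $\bar e - \bar e_V$ is almost constant}. It is here that we need $V$ to be a gradient. Let $J_\alpha := \la G_\alpha \ra$. By \eqref{eq_chain_rule} and \eqref{eq_outer},
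\begin{equation}
\label{eq_difference}
e - e_V = 2\dive J - N, \qquad \Delta J_\beta = \la \vbf_\alpha \cdot (\nabla V_\beta)\vbf_\alpha \ra,
\end{equation}
so that $|\Delta J| \leqslant Cb$. Test the identity $\Delta(\dive J) = \dive(\Delta J)$ against radial functions which are constant near the origin. This shows that the derivative in $r$ of the mean of $\dive J$ over $\dr B_r$ is the mean over $\dr B_r$ of $\Delta J \cdot \xi/|\xi|$. Using also $|\nabla N| \leqslant b$, we find that $\bar e - \bar e_V$ is locally absolutely continuous, with
\[
|(\bar e - \bar e_V)'(s)| \leqslant C\exp(-s) \, \bar b(s).
\]
Let $b_2 := \la |\nabla V|^2(|\vbf|^2 + |V|^2) \ra$. Then $b^2 \leqslant b_2(e+N)$, and $\int_{B_\tau} b_2 \leqslant CM/S$ by \eqref{eq_approximation}. By the Cauchy--Schwarz inequality and \eqref{eq_rough},
\[
\int_{s_0}^{s_0+\log S} \exp(-s) \, \bar b(s) \ddr s \leqslant C \left( \frac MS \right)^{1/2} (M\log S)^{1/2}.
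\]
For larger $s$ we use $b \leqslant L(e+N)$ and \eqref{eq_rough}:
\[
\int_{s_0+\log S}^\infty \exp(-s) \, \bar b(s) \ddr s \leqslant CM \int_{\log S}^\infty \exp(-t) \left( 1 + \frac tS \right) \ddr t \leqslant C\frac MS.
\]
Altogether,
\begin{equation}
\label{eq_almost_constant}
\osc_{[s_0,+\infty)} (\bar e - \bar e_V) \leqslant CMS^{-1/3},
\end{equation}
which contains the first inequality of \eqref{eq_two_bounds}.

\medskip

\emph{The excess stays small}. By \eqref{eq_approximation}, $\bar e_V \leqslant CM/S$ at some point of $[s_0,s_0+1]$. Combining this with \eqref{eq_quiet} and \eqref{eq_almost_constant}, we obtain
\[
\max_{[s_0,s_0+2t_0]} \bar e_V \leqslant CMS^{-1/3}.
\]
Let $\kappa := MS^{-1/3}$ and $F(t) := (\bar e_V(s_0+t) + \kappa)^{1/2}$. For $t \geqslant t_0$, we apply Corollary \ref{corollary_radial} with $s_1 = s_0+t$ and $s_2 = s_0+2t$. By \eqref{eq_rough}, $\mathcal{R}(s_0+t) \leqslant CM\exp(-t/2)$ for all $t \geqslant 0$. Hence the quantity $I$ of the corollary is bounded by
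\[
CMS^{1/3}\exp(-t_0/2) \leqslant CMS^{-2}.
\]
Thus $F$ satisfies the assumption of Lemma \ref{lemma_growth} with $\varepsilon = CMS^{-2}$. For $t_0 \leqslant t \leqslant 7S$ we deduce
\[
F(t)^2 \leqslant C \big( S^{1/3} \big)^{1-\sigma} MS^{-1/3} + CMS^{-1} \leqslant CMS^{-\sigma/3}.
\]
As $[2S,8S] \subset [s_0+t_0,s_0+7S]$, this is the second inequality of \eqref{eq_two_bounds}.
\end{proof}

\begin{crl}
\label{corollary_limit}
Under \eqref{eq_normalization}, $\bar e \leqslant C$ on $[2,+\infty)$, and $\bar e$ has a limit at infinity with
\[
|\bar e(s) - \bar e(+\infty)| \leqslant Cs^{-1/40} \qquad \text{for } s \geqslant 2.
\]
Moreover, for every $\varepsilon > 0$ there exists $G \in C^\infty(\R^q,\R^2)$ such that $\limsup_{s \to +\infty} \bar e_{\nabla G}(s) \leqslant \varepsilon$.
\end{crl}

\begin{proof}
By \eqref{eq_oscillation}, $M(8S) \leqslant (1 + CS^{-\sigma/3}) M(2S)$ for $S \geqslant S_0$. We apply this with $S = 4^jS_0$ for $j \geqslant 0$. The infinite product converges and $M(2S_0) \leqslant C$, so $M(S) \leqslant C$ for all $S$. Summing \eqref{eq_oscillation} over the intervals $[2 \cdot 4^jS, 8 \cdot 4^jS]$, we find that the oscillation of $\bar e$ on $[2S,+\infty)$ is at most $CS^{-\sigma/3}$. This gives the limit and the rate. With \eqref{eq_two_bounds}, it also gives $\bar e_V \leqslant CS^{-\sigma/3}$ on $[2S,+\infty)$, and $S$ is arbitrary.
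\end{proof}

\subsection{Proof of the main result}

Harmonic mappings remain harmonic after a translation or a dilation of $\Omega$, and after a dilation of $D$. None of our constants depends on $\Omega$ or $D$. Hence Corollary \ref{corollary_limit} can be used on any disc contained in $\Omega$.

\begin{proof}[Proof of Theorem \ref{theorem_main}]
\emph{Continuity of the energy density}. For $\xi \in \Or$, let $e_*(\xi)$ be the limit of the means of $e$ over the circles centered at $\xi$, as the radius goes to $0$. It is also the limit of the means over discs, so $e_* = e$ a.e.\ by Lebesgue's theorem. From now on $e$ denotes this representative.

Let $B(\xi_0,2r) \subset \Omega$. We apply Corollary \ref{corollary_limit} on the discs of radius $r/4$ centered at the points $\xi \in B(\xi_0,3r/2)$. This gives
\begin{equation}
\label{eq_sup_e}
e(\xi) \leqslant \frac{C}{r^2} \int_{B(\xi_0,7r/4)} e \leqslant C\min\left( \Lambda^2, \frac{(\diam D)^2}{r^2} \right),
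\end{equation}
where we used \eqref{eq_outer} for the second term of the minimum. It also gives
\[
\left| e(\xi) - \fint_{B(\xi,\rho)} e \right| \leqslant C\Lambda^2 \left( \log\frac r\rho \right)^{-1/40} \qquad \text{for } \rho \leqslant \frac{r}{100}.
\]
Let $\xi,\eta \in B(\xi_0,r)$ and $\rho := \sqrt{r|\xi-\eta|}$. If $\rho \leqslant r/100$, then by \eqref{eq_sup_e} the means of $e$ over $B(\xi,\rho)$ and $B(\eta,\rho)$ differ by at most $C\Lambda^2|\xi-\eta|/\rho$, and \eqref{eq_modulus} follows. If $\rho > r/100$, then \eqref{eq_modulus} follows from \eqref{eq_sup_e} alone.

\medskip

\emph{The Lipschitz estimate}. Convolve the measures $\mubf$ and $\vbf\mubf$ with $\varrho_\tau$ in the variable $\xi$, for $\tau < r/2$. By \eqref{eq_chain_rule}, the restriction of the resulting pair to any segment of $B(\xi_0,r)$ solves the one-dimensional continuity equation. By Jensen's inequality, its energy density is bounded by the supremum of $e$ on $B(\xi_0,3r/2)$. In view of \eqref{eq_BB} and \eqref{eq_sup_e}, the regularized mappings satisfy \eqref{eq_Lipschitz}. We let $\tau \to 0$ and use the Arzel\`a--Ascoli theorem to get a representative of $\mubf$ which satisfies \eqref{eq_Lipschitz}. This proves (i).

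\medskip

\emph{The velocity at every point}. Let $\mathcal{G}$ be the set of fields $\nabla G$ with $G \in C^\infty(\R^q,\R^2)$, restricted to $D$. If $V \in \mathcal{G}$, the identities \eqref{eq_difference} hold in $\Or$. As $e$ is locally bounded, so is $\Delta J$, and $J$ is of class $C^1$. As $e$ and $N$ are continuous, $e_V$ has a continuous representative, which we use from now on. By the last assertion of Corollary \ref{corollary_limit},
\begin{equation}
\label{eq_inf_excess}
\inf_{V \in \mathcal{G}} e_V(\xi) = 0 \qquad \text{for every } \xi \in \Or.
\end{equation}
For $V,V' \in \mathcal{G}$, the triangle inequality gives
\[
\Big| \, \|V - V'\|_{L^2_{\mubf(\xi)}} - \sqrt{e_{V'}(\xi)} \, \Big| \leqslant \sqrt{e_V(\xi)}
\]
for a.e.\ $\xi$, hence for every $\xi \in \Or$ by continuity. Consequently, a minimizing sequence in \eqref{eq_inf_excess} is a Cauchy sequence in $L^2_{\mubf(\xi)}$, and its limit $\vbf_*(\xi,\cdot)$ satisfies
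\begin{equation}
\label{eq_everywhere}
\|\vbf_*(\xi,\cdot) - V\|^2_{L^2_{\mubf(\xi)}} = e_V(\xi) \qquad \text{for all } V \in \mathcal{G}.
\end{equation}
As $\mathcal{G}$ is separable for the uniform norm, for a.e.\ $\xi$ the field $\vbf(\xi,\cdot)$ satisfies the same identity for all $V \in \mathcal{G}$. By \eqref{eq_inf_excess} it then coincides with $\vbf_*(\xi,\cdot)$. From now on $\vbf$ denotes $\vbf_*$.

\medskip

\emph{Proof of (iii)}. By \eqref{eq_everywhere}, the Wasserstein distance between $(\Id,\vbf(\xi,\cdot))\#\mubf(\xi)$ and $(\Id,V)\#\mubf(\xi)$ is at most $\sqrt{e_V(\xi)}$. The second measure depends continuously on $\xi$. By \eqref{eq_inf_excess} and the continuity of $e_V$, we can choose $V$ such that $e_V$ is arbitrarily small in a neighborhood of any given point. This proves (iii).

\medskip

\emph{Proof of (ii)}. By (iii), the weak derivatives in \eqref{eq_chain_rule} are continuous, so the chain rule holds classically at every point of $\Or$. Thus, for $\xi \in \Or$ and $a$ small, the curve $t \mapsto \mubf(\xi+ta)$ solves the continuity equation with velocity $\vbf_a(\xi+ta,\cdot)$. Take $V \in \mathcal{G}$ and let
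\[
\nu_t := \big( \Id + (1-t)V_a \big) \# \mubf(\xi+ta).
\]
This curve solves the continuity equation as well. Its momentum is the image, by the same map, of
\[
\big( \vbf_a - V_a + (1-t)(\nabla V_a)\vbf_a \big) \, \mubf(\xi+ta).
\]
By Jensen's inequality and \eqref{eq_BB},
\[
W_2(\nu_0,\mubf(\xi+a)) \leqslant |a| \max_{B(\xi,|a|)} \sqrt{e_V} + |a|^2 \max_D|\nabla V| \max_{B(\xi,|a|)} \sqrt e.
\]
Moreover, the distance between $\nu_0$ and $(\Id + \vbf_a(\xi,\cdot))\#\mubf(\xi)$ is at most $|a|\sqrt{e_V(\xi)}$. Hence
\[
\limsup_{a \to 0} \frac{W_2\big( \mubf(\xi+a), (\Id + \vbf_a(\xi,\cdot))\#\mubf(\xi) \big)}{|a|} \leqslant 2\sqrt{e_V(\xi)},
\]
and we conclude with \eqref{eq_inf_excess}.
\end{proof}

\section{An example in higher dimension}
\label{section_example}

We end by showing that Theorem \ref{theorem_main} cannot hold for every $p$. The example is made of degenerate elliptically contoured distributions. As in \cite[Section 7]{Lavenant}, we calibrate it by a potential which is quadratic in $x$.

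\begin{prop}
Let $p \geqslant 6$ and $q = 2^{p-1}$, and let $\Omega$ and $D$ be the unit balls of $\R^p$ and $\R^q$. Let $\lambda \in (0,\frac12)$ be the positive root of $\lambda(\lambda+p-2) = (p-1)/4$. There is a harmonic mapping $\mubf : \Omega \to \Prob(D)$, with Lipschitz boundary values, such that $W_2(\mubf(\xi),\delta_0) = c|\xi|^\lambda$ for some $c > 0$. In particular, $\mubf$ is not Lipschitz near the origin.
\end{prop}

\begin{proof}
There are symmetric $q \times q$ matrices $\Gamma_1,\ldots,\Gamma_p$ such that $\Gamma_\alpha\Gamma_\beta + \Gamma_\beta\Gamma_\alpha = 2\delta_{\alpha\beta}\Id$. Indeed, one starts from $\Gamma_1 = 1$ for $p=1$. One passes from $p$ to $p+1$ by taking the matrices $\left(\begin{smallmatrix} \Gamma_\alpha & 0 \\ 0 & -\Gamma_\alpha \end{smallmatrix}\right)$ together with $\left(\begin{smallmatrix} 0 & \Id \\ \Id & 0 \end{smallmatrix}\right)$.

Write $r := |\xi|$, $\theta := \xi/r$, $\Gamma := \theta_\alpha\Gamma_\alpha$ and $\tilde\Gamma_\alpha := \Gamma_\alpha - \theta_\alpha\Gamma$. Then $\Gamma^2 = \Id$, each $\tilde\Gamma_\alpha$ anticommutes with $\Gamma$, and
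\[
\dr_\alpha\Gamma = \frac{\tilde\Gamma_\alpha}{r}, \qquad \Delta\Gamma = -\frac{p-1}{r^2}\Gamma, \qquad \theta_\alpha\tilde\Gamma_\alpha = 0, \qquad \tilde\Gamma_\alpha\tilde\Gamma_\alpha = (p-1)\Id.
\]
The matrix $P := (\Id + \Gamma)/2$ is an orthogonal projection of rank $q/2$. Let $\mubf(\xi)$ be the uniform probability measure on the ball of radius $r^\lambda$ of its range, so that $W_2(\mubf(\xi),\delta_0) = cr^\lambda$. Define the symmetric matrices
\[
\Sigma := r^{2\lambda}P, \qquad B := \lambda P - \frac{p-2}{2}(\Id - P), \qquad A_\alpha := \frac{\tilde\Gamma_\alpha}{2r} + \frac{\theta_\alpha}{r}B.
\]

\emph{The continuity equation}. The relations above give $\dr_\alpha\Sigma = A_\alpha\Sigma + \Sigma A_\alpha$. Take a smooth path $\xi(t)$ which avoids the origin, and let $O(t)$ solve $\dot O = \dot\xi_\alpha A_\alpha O$ with $O(0) = \Id$. Then $O(t)\Sigma(\xi(0))O(t)^\top = \Sigma(\xi(t))$, since both sides solve the same linear differential equation. As $\mubf(\xi)$ is the uniform measure on the degenerate ellipsoid $\Sigma(\xi)^{1/2}D$, it follows that $O(t)\#\mubf(\xi(0)) = \mubf(\xi(t))$. Hence \eqref{eq_continuity} holds away from the origin with $\vbf_\alpha := A_\alpha x$. We have $|\vbf| \leqslant Cr^{\lambda-1}$ on the support of $\mubf(\xi)$, with constants now depending on $p$. So $\vbf$ is square integrable, $\mubf$ is Lipschitz away from the origin, and a cutoff shows that \eqref{eq_continuity} holds across the origin.

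\emph{Minimality}. We compute
\[
r^2(\dr_\alpha A_\alpha + A_\alpha A_\alpha) = -\frac{p-1}{2}\Gamma + (p-2)B + \frac{p-1}{4}\Id + B^2 = -\frac{(p-2)^2 - 3(p-1)}{4}(\Id - P),
\]
and $(p-2)^2 > 3(p-1)$ because $p \geqslant 6$. Therefore $\varphi_\alpha := \frac12 x \cdot A_\alpha x$ satisfies $\nabla\varphi = \vbf$ and $\dive\varphi + \frac12|\nabla\varphi|^2 \leqslant 0$, with equality on the support of $\mubf$.

Let $\nubf$ have the same boundary values as $\mubf$, and let $\wbf$ be its tangent velocity field. We write \eqref{eq_BT} for $\mubf$ and $\nubf$ with the test function $\varphi$ cut off on $B_\rho$, and let $\rho \to 0$. This is legitimate because $|\varphi|/r$, $|\dive\varphi|$ and $|\nabla\varphi|^2$ are bounded by $Cr^{-2}$, which is integrable. We obtain
\[
\iint \frac{|\vbf|^2}{2} \ddr\mubf = \iint (\dive\varphi + \nabla\varphi_\alpha \cdot \vbf_\alpha) \ddr\mubf = \iint (\dive\varphi + \nabla\varphi_\alpha \cdot \wbf_\alpha) \ddr\nubf \leqslant \iint \frac{|\wbf|^2}{2} \ddr\nubf.
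\]
Thus $\Dir(\mubf) \leqslant \Dir(\nubf)$.
\end{proof}

\end{document}
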